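\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Multivariable Wilson polynomials without double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{multivariable Wilson polynomials, difference-reflection operators, quadratic norms, evaluation formula, duality}

\begin{abstract}
We give a short, self-contained proof of Groenevelt's theorem that the nonsymmetric multivariable Wilson polynomials form an orthogonal basis with explicit quadratic norms. The evaluation formula, the duality and the results for the symmetric polynomials are included. No structure theory of Hecke algebras is used. Apart from rank one identities and an action of the symmetric group, the proof needs one relation between difference-reflection operators, and this relation follows from a sign argument.
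\end{abstract}

\maketitle

\section{Introduction}
The Wilson polynomials \cite{W} have an extension to $n$ variables, due to Van Diejen \cite{D}, which is orthogonal on $(\mathrm i\mathbb R)^n$ for the weight
\begin{equation}\label{eq:weight}
\Delta_+(x)=\prod_{j<k}\frac{\Gamma(t\pm x_j\pm x_k)}{\Gamma(\pm x_j\pm x_k)}
\prod_{j}\frac{\Gamma(a\pm x_j)\Gamma(b\pm x_j)\Gamma(c\pm x_j)\Gamma(d\pm x_j)}{\Gamma(\pm 2x_j)}.
\end{equation}
A gamma function containing $\pm$ stands for the product over all choices of sign. This family is a limit for $q\to1$ of the Koornwinder polynomials \cite{K}, whose properties are explained by the double affine Hecke algebra (DAHA) of type $(C_n^\vee,C_n)$, see Noumi \cite{N}, Sahi \cite{S2} and Stokman \cite{St}. Groenevelt \cite{G} developed the corresponding theory at $q=1$. His main result is that certain difference-reflection operators $Y_1,\dots,Y_n$ have a basis of joint polynomial eigenfunctions, the nonsymmetric Wilson polynomials, that this basis is orthogonal, and that its quadratic norms are explicit products. The result comes with an evaluation formula, a duality, and versions for the symmetric polynomials \cite[Theorems 4.11, 4.12, 5.3, 5.6, 5.8, 5.11, 6.5, 6.9, 6.12]{G}.

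The proof in \cite{G} first constructs a rational DAHA inside a trigonometric one. It then establishes deformed braid relations, Poincar\'e--Birkhoff--Witt (PBW) theorems, a second presentation of the algebra, and a duality isomorphism and anti-isomorphism. These yield the intertwiners and the duality of the polynomials. The duality gives a recurrence relation, and the recurrence relation gives the norms. One could instead take limits in the Koornwinder theory, but the accounts of its nonsymmetric part that we know, from \cite{S2}, \cite{St} and \cite{M} to the recent \cite{CR} and \cite{CGR}, also rest on the DAHA. Rains \cite{R} treats the symmetric Koornwinder polynomials without Hecke algebras, by developing the theory of $BC_n$ interpolation polynomials.

We prove the results listed above by working directly with the operators. The starting point is the formula
\begin{equation}\label{eq:introY}
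-Y_j=x_j+D_j-A_j,
\end{equation}
in which $A_j$ and $D_j$ are conjugates of one-variable operators under an action of the symmetric group. It reduces everything we need about the $Y_j$ to the vanishing of one commutator. This commutator kills the constants, and it commutes or anticommutes with each coordinate, so it is zero. The recurrence relation is then obtained by evaluating an eigenfunction at one point, and the norms follow at once. Duality is not needed for this. It is deduced afterwards from the symmetry of \eqref{eq:introY} under $x_j\leftrightarrow-Y_j$, $A_j\leftrightarrow D_j$. Thus we use no abstract algebra, PBW theorem or duality isomorphism, no braid relations for intertwiners, and nothing about the one-variable polynomials or the $q$-case. Even the commutativity of the $Y_j$ is a by-product. We quote only Cauchy's theorem, Stirling's formula and textbook facts on reflection groups. The theorems of \cite{G} on the abstract algebra are neither used nor reproved. As in \cite{G}, the norms are given relative to the total mass of the weight, which is Gustafson's integral \cite{Gu}.

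Several ingredients are borrowed. Building eigenfunctions one reflection at a time is the method of Knop and Sahi \cite{KS} and Cherednik \cite{Ch2}. The passage from a recurrence relation to norms, and the use of an evaluation pairing, go back to Cherednik \cite{Ch1}, see also \cite{S2}, \cite{St}. That Hecke operators act by scalars on a suitable point evaluation is used in type $A$ by Sahi \cite{S1}. Sahi and Stokman \cite{SS} derive duality from recurrence relations for interpolation polynomials of type $A$. The operators $A_j,C_j,D_j$ below occur in \cite{G}, where they are matched with generators of an algebra of Etingof, Gan and Oblomkov \cite{EGO}, and \eqref{eq:introY} is implicit there. Lemma \ref{lem:symm}, the summation in Lemma \ref{lem:omega} and Proposition \ref{prop:E+} follow standard arguments from \cite{St} and \cite{G}. Our contribution is the proof of Lemma \ref{lem:commute}, and the observation that this lemma can replace the structure theory.

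In section \ref{sec:operators} we introduce the operators and prove the relations between them. In section \ref{sec:eigen} we construct the eigenbasis and evaluate it. Section \ref{sec:nonsym} contains the orthogonality relations, norms and duality of the nonsymmetric polynomials, and section \ref{sec:sym} those of the symmetric ones. Three formulas in the arXiv version of \cite{G} contain misprints, which are corrected in Remarks \ref{rem:p}, \ref{rem:norm} and \ref{rem:norm+}.

\section{Difference-reflection operators}\label{sec:operators}
In this section the parameters are arbitrary complex numbers.

\subsection{The affine root system}
Let $n\ge2$ and $\mathcal P=\mathbb C[x_1,\dots,x_n]$. We identify a polynomial with the operator of multiplication by it. Put
\[
a_0=1-2x_1,\qquad a_i=x_i-x_{i+1}\quad(0<i<n),\qquad a_n=2x_n,
\]
and let $s_i$ be the orthogonal reflection in the hyperplane $a_i=0$. The groups
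\[
W=\langle s_0,\dots,s_n\rangle,\qquad W_0=\langle s_1,\dots,s_n\rangle,\qquad \mathcal S_n=\langle s_1,\dots,s_{n-1}\rangle
\]
act on functions by $(wf)(x)=f(w^{-1}x)$. Let $\Sigma$ consist of the functions $\pm x_j\pm x_k$ $(j<k)$ and $\pm2x_j$. The affine root system $\mathcal R=\Sigma+\mathbb Z$ is the disjoint union of the $W$-orbits of $a_0$, $a_1$ and $a_n$. Fix $\theta\in\mathbb R^n$ with $\frac12>\theta_1>\dots>\theta_n>0$. The sign of a root at $\theta$ defines the subsets $\mathcal R^\pm$ and $\Sigma^\pm$. Recall \cite[\S\S1.4, 5.6]{Hu} that
\begin{equation}\label{eq:permute}
s_i\ \text{permutes}\ \mathcal R^+\setminus\{a_i\},\ \text{and for $i\geq1$ also}\ \Sigma^+\setminus\{a_i\}.
\end{equation}

The parameters and the dual parameters are
\[
\mathbf t=(t_0,u_0,t,t_n,u_n),\qquad \mathbf t^\sigma=(u_n,u_0,t,t_n,t_0).
\]
A superscript $\sigma$ means that $\mathbf t$ is replaced by $\mathbf t^\sigma$. We also write
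\[
(a,b,c,d)=(t_n+u_n,\ t_n-u_n,\ t_0+u_0+\tfrac12,\ t_0-u_0+\tfrac12),\qquad \rho=t_0+t_n,
\]
so that $2\rho+1=a+b+c+d$ and $\rho^\sigma=a$. Define constants $\chi_i$ and polynomials $\nu_i$ by
\begin{align*}
\chi_i&=t_i,&\nu_i&=(t_i+\tfrac12a_i)^2-u_i^2,&&i=0,n,\\
\chi_i&=1,&\nu_i&=t+a_i,&&0<i<n,
\end{align*}
and put $c_i=\nu_i/a_i$. Then $c_i+s_ic_i=2\chi_i$. As a function of $a_i$, the quotient $c_i$ depends only on the orbit of $a_i$. Hence $c_{wa_i}=wc_i$ defines $c_\alpha$ for all $\alpha\in\mathcal R$, and $c_{w\alpha}(wx)=c_\alpha(x)$.

\subsection{A commutation relation}
The operators of \cite{G} are
\[
T_i=\chi_i+c_i(s_i-1),\qquad 0\le i\le n.
\]
For $f\in\mathcal P$ the root $a_i$ divides $s_if-f$, so $T_if-\chi_if$ is a polynomial divisible by $\nu_i$. From $c_i+s_ic_i=2\chi_i$ we get $(T_i-\chi_i)^2=-2\chi_i(T_i-\chi_i)$, that is, $T_i^2=\chi_i^2$. From the definition and $s_ia_i=-a_i$ we get
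\begin{equation}\label{eq:cross}
T_i\ell=\ell T_i\quad\text{if }s_i\ell=\ell,\qquad\qquad T_ia_i+a_iT_i=2(\chi_ia_i-\nu_i).
\end{equation}
For $0<i<n$ this gives
\begin{equation}\label{eq:crossA}
T_ix_i=x_{i+1}T_i-t,\qquad T_ix_{i+1}=x_iT_i+t.
\end{equation}
For $i=0,n$, given that $T_i^2=t_i^2$, the second relation in \eqref{eq:cross} is equivalent to
\begin{equation}\label{eq:square}
(T_i+\tfrac12a_i)^2=u_i^2.
\end{equation}

Operators acting on disjoint sets of variables commute. The other relations we need come from a familiar principle, which holds by induction on the degree for every linear operator $K$ on $\mathcal P$:
\begin{equation}\label{eq:principle}
\text{if $K1=0$ and $Kx_j=\ell_jK$ with $\ell_j\in\mathcal P$ for each $j$, then $K=0$.}
\end{equation}
The first application is well known.

\begin{lem}
The assignment $s_i\mapsto T_i$ $(0<i<n)$ defines a representation $w\mapsto T_w$ of $\mathcal S_n$.
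\end{lem}
\begin{proof}
Only $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$ remains to be checked, and we take $i=1$ to ease the notation. By \eqref{eq:crossA}, both $L=T_1T_2T_1$ and $L=T_2T_1T_2$ satisfy
\[
Lx_1=x_3L-t(1+T_1T_2),\qquad Lx_3=x_1L+t(1+T_2T_1).
\]
Both fix $1$ and commute with $x_1+x_2+x_3,x_4,\dots,x_n$. So \eqref{eq:principle} applies to their difference.
\end{proof}

For $w\in\mathcal S_n$ put
\[
A_{w(1)}=T_wT_0T_w^{-1},\qquad C_{w(n)}=T_wT_nT_w^{-1},\qquad D_{w(n)}=-T_w(T_n+x_n)T_w^{-1}.
\]
This defines $A_j,C_j,D_j$ for $1\leq j\leq n$ without ambiguity, because $T_0$ commutes with $T_2,\dots,T_{n-1}$, while $T_n$ and $x_n$ commute with $T_1,\dots,T_{n-2}$. Conjugation by $T_w$ replaces the index $j$ by $w(j)$, and
\[
A_j^2=t_0^2,\qquad C_j^2=t_n^2,\qquad D_j^2=u_n^2.
\]
Write $T_{jk}$ for the image of the transposition $(j\,k)$. Downward induction on $j$, using $x_j=T_jx_{j+1}T_j-tT_j$, shows that
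\begin{equation}\label{eq:x}
x_j=-C_j-D_j-t\sum_{k>j}T_{jk}.
\end{equation}

\begin{lem}\label{lem:commute}
For $j\ne k$ we have $[A_j,C_k]=[A_j,D_k]=[C_j,D_k]=0$.
\end{lem}
\begin{proof}
After conjugation we may choose the pair $(j,k)$ freely. The first two commutators vanish for $(j,k)=(1,n)$, where the operators act on different variables. For the third, write $C=C_n$, $D=D_{n-1}$, $T=T_{n-1}$ and $K=[C,D]$. By \eqref{eq:x},
\begin{equation}\label{eq:odd}
x_{n-1}=-TCT-D-tT,\qquad x_n=-C-TDT.
\end{equation}
Since $C$ commutes with $x_{n-1}$,
\[
K=-[C,\,TCT+tT]=[T,\,CTC+tC].
\]
An operator $L$ with scalar square anticommutes with every commutator $[L,M]$. Hence $K$ anticommutes with $C$, $D$ and $T$. All words in \eqref{eq:odd} have odd length, so $K$ anticommutes with $x_{n-1}$ and $x_n$. It commutes with the other coordinates. Finally $K1=0$, because $1$ is an eigenfunction of $C$ and of $T$. Thus $K=0$ by \eqref{eq:principle}.
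\end{proof}

\subsection{The $Y$-operators}
As in \cite{G}, let
\[
Y_j=A_j+C_j+t\sum_{k>j}T_{jk},\qquad 1\le j\le n.
\]
It is convenient to work with $Z_j=-Y_j$. By \eqref{eq:x},
\begin{equation}\label{eq:Z}
Z_j=x_j+D_j-A_j.
\end{equation}
Put $U_0=D_1$ and $U_i=T_i$ for $1\le i\le n$. Let $z_0$ be the point with coordinates $-a-(n-j)t$, $1\le j\le n$. The next statement does not presuppose that the $Z_j$ commute, since $\nu_i^\sigma(Z)$ is a polynomial in the single operator $a_i(Z)$.

\begin{prop}\label{prop:dual}
For $0\le i\le n$ the following hold.
\begin{enumerate}[(i)]
\item $U_i$ commutes with $\ell(Z)$ for every $s_i$-invariant affine linear function $\ell$.
\item $U_ia_i(Z)+a_i(Z)U_i=2(\chi_i^\sigma a_i-\nu_i^\sigma)(Z)$.
\item $(U_if)(z_0)=\chi_i^\sigma f(z_0)$ for all $f\in\mathcal P$.
\end{enumerate}
\end{prop}
\begin{proof}
For $0<i<n$, conjugation by $T_i$ permutes the operators $Z_j-x_j=D_j-A_j$ according to $s_i$. So (i) and (ii) follow from \eqref{eq:cross}, in which the anticommutator is the constant $-2t$.

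By Lemma \ref{lem:commute}, $U_n=C_n$ commutes with $Z_j=x_j+D_j-A_j$ for $j<n$, and $U_0=D_1$ commutes with $Z_j=-A_j-C_j-t\sum_{k>j}T_{jk}$ for $j>1$. This proves (i) for $i=0,n$. For these $i$ we have $U_i^2=(t_i^\sigma)^2$, so (ii) is equivalent to $(U_i+\frac12a_i(Z))^2=(u_i^\sigma)^2$, as in \eqref{eq:square}. Now
\[
U_n+\tfrac12a_n(Z)=-A_n,\qquad U_0+\tfrac12a_0(Z)=T_0+\tfrac12a_0,
\]
and the squares of these operators are $t_0^2=(u_n^\sigma)^2$ and $u_0^2=(u_0^\sigma)^2$.

For $i\geq1$ we have $\nu_i(z_0)=0$ and $\chi_i=\chi_i^\sigma$, which gives (iii). Consequently every $T_w$ preserves the value at $z_0$, and $D_n=-T_n-x_n$ multiplies it by $-t_n+a=u_n=\chi_0^\sigma$. The same is then true of $D_1$.
\end{proof}

\section{The polynomial eigenfunctions}\label{sec:eigen}
We first describe the eigenvalues, and then construct the eigenfunctions from the constant $1$.

\subsection{The spectrum}
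Let $W$ act on $\Lambda=\mathbb Z^n$ by $w\cdot\lambda=-w(-\lambda)$. For $W_0$ this is the usual action, and $s_0$ replaces $\lambda_1$ by $-1-\lambda_1$. Call $i$ an \emph{ascent} of $\lambda$ if $a_i(-\lambda)>0$. This means $\lambda_1\ge0$ for $i=0$, $\lambda_i<\lambda_{i+1}$ for $0<i<n$, and $\lambda_n<0$ for $i=n$. Consider the finite set
\[
I(\lambda)=\{\alpha\in\mathcal R^+\mid\alpha(-\lambda)<0\}.
\]
We have $I(0)=\emptyset$, and by \eqref{eq:permute}
\begin{equation}\label{eq:I}
I(s_i\cdot\lambda)=s_iI(\lambda)\sqcup\{a_i\}\qquad\text{if $i$ is an ascent of $\lambda$.}
\end{equation}
If $\lambda\neq0$, then $a_i(-\lambda)<0$ for some $i$, and this $i$ is an ascent of $s_i\cdot\lambda$. It follows that $\lambda$ can be reached from $0$ by a chain of $|I(\lambda)|$ ascents, and cannot be reached by fewer simple reflections.

Let $e_j$ be the sign of $\lambda_j+\theta_j$, and let $r_j$ be the number of $k$ with $|\lambda_k+\theta_k|<|\lambda_j+\theta_j|$. Define points of $\mathbb C^n$ by
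\[
\gamma_{\lambda,j}=\lambda_j+e_j(\rho+r_jt),\qquad y_\lambda=-\gamma_\lambda,\qquad z_\lambda=y_\lambda^\sigma.
\]
For $\lambda=0$ this agrees with the earlier definition of $z_0$.

\begin{lem}\label{lem:spectrum}
If $s_i\cdot\lambda\ne\lambda$, then $y_{s_i\cdot\lambda}=s_iy_\lambda$. If $s_i\cdot\lambda=\lambda$, then $\nu_i^\sigma(y_\lambda)=0$.
\end{lem}
\begin{proof}
The vector $\gamma_\lambda-\lambda$ depends only on the Weyl chamber of $\Sigma$ containing $\lambda+\theta$, and does so $W_0$-equivariantly. Let $\mu=s_i\cdot\lambda\ne\lambda$, and let $\bar s_i\in W_0$ be the linear part of $s_i$. For $\beta\in\Sigma$ the affine root $x\mapsto\beta(\mu+x)$ vanishes at $-\mu$, so it is not $\pm a_i$. By \eqref{eq:permute} it has the same sign at $\theta$ and at $s_i\theta$. Thus $\mu+\theta$ lies in the same chamber as $\mu+s_i\theta=\bar s_i(\lambda+\theta)$. Hence $\gamma_\mu-\mu=\bar s_i(\gamma_\lambda-\lambda)$, which is the first claim.

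Now let $s_i\cdot\lambda=\lambda$, so $i\neq0$. If $i<n$, then $\lambda_i=\lambda_{i+1}$, so $e_i=e_{i+1}=r_i-r_{i+1}$ and $a_i(y_\lambda)=-t$. If $i=n$, then $\lambda_n=0$, so $e_n=1$, $r_n=0$ and $y_{\lambda,n}=-t_0-t_n$. In both cases $\nu_i^\sigma(y_\lambda)=0$.
\end{proof}

\subsection{The eigenbasis and the evaluation formula}
In this subsection we make the same assumption as \cite{G}:
\begin{equation}\label{eq:simple}
\text{the points $\gamma_\lambda$, $\lambda\in\Lambda$, are pairwise distinct.}
\end{equation}
By Lemma \ref{lem:spectrum}, $a_i(y_\lambda)\ne0$ whenever $s_i\cdot\lambda\ne\lambda$. So we may define
\[
\kappa_i(\lambda)=\begin{cases}c_i^\sigma(y_\lambda),&s_i\cdot\lambda\ne\lambda,\\0,&s_i\cdot\lambda=\lambda,\end{cases}
\qquad\qquad R_{i,\lambda}=U_i-\chi_i^\sigma+\kappa_i(\lambda).
\]
In both cases $a_i(y_\lambda)\kappa_i(\lambda)=\nu_i^\sigma(y_\lambda)$. For $y\in\mathbb C^n$ let $\mathcal P[y]$ be the space of all $f\in\mathcal P$ with $Z_jf=y_jf$ for every $j$.

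\begin{lem}\label{lem:step}
If $f\in\mathcal P[y_\lambda]$, then $R_{i,\lambda}f\in\mathcal P[s_iy_\lambda]$ and $(R_{i,\lambda}f)(z_0)=\kappa_i(\lambda)f(z_0)$.
\end{lem}
\begin{proof}
Put $v=a_i(y_\lambda)$ and $m=\chi_i^\sigma-\kappa_i(\lambda)$, so that $R_{i,\lambda}=U_i-m$. By Proposition \ref{prop:dual}(ii),
\[
a_i(Z)(U_i-m)f=(2vm-vU_i-vm)f=-v(U_i-m)f.
\]
By part (i), the eigenvalue of $\ell(Z)$ is unchanged if $\ell$ is affine linear and $s_i$-invariant. Each coordinate is the sum of such an $\ell$ and a multiple of $a_i$, so the first claim follows. The second is part (iii).
\end{proof}

Let $\phi:\mathbb Z\to\mathbb Z_{\ge0}$ be the bijection with $\phi(k)=2k$ for $k\ge0$ and $\phi(k)=-2k-1$ for $k<0$. The monomials $m_\lambda=\prod_j(-x_j)^{\phi(\lambda_j)}$, $\lambda\in\Lambda$, form a basis of $\mathcal P$.

\begin{thm}\label{thm:basis}
Assume \eqref{eq:simple}. For each $\lambda\in\Lambda$ there is a unique $P_\lambda\in\mathcal P$ in which $m_\lambda$ has coefficient $1$ and which satisfies
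\[
Y_jP_\lambda=\gamma_{\lambda,j}P_\lambda,\qquad 1\le j\le n.
\]
These polynomials form a basis of $\mathcal P$. In particular the $Y_j$ commute, and their joint eigenspaces are the lines $\mathbb CP_\lambda$. Moreover,
\begin{equation}\label{eq:eval}
P_\lambda(z_0)=\prod_{\alpha\in I(\lambda)}c_{-\alpha}^\sigma(y_\lambda).
\end{equation}
\end{thm}
\begin{proof}
Since $T_i1=\chi_i$, we have $1\in\mathcal P[y_0]$. Choose a chain of ascents $i_1,\dots,i_r$ from $0$ to $\lambda$, and let $P_\lambda$ be the result of applying the corresponding operators $R_{i,\mu}$ to $1$. Then $P_\lambda\in\mathcal P[y_\lambda]$ by Lemmas \ref{lem:spectrum} and \ref{lem:step}. A step from $\mu$ to $s_i\cdot\mu$ multiplies the value at $z_0$ by $\kappa_i(\mu)=c^\sigma_{-a_i}(y_{s_i\cdot\mu})$. By \eqref{eq:I} it multiplies the right hand side of \eqref{eq:eval} by the same factor. This proves \eqref{eq:eval}.

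Next consider the terms of highest degree. For $0<i<n$, the operator $U_i$ acts on them as $s_i$. The operator $T_n$ raises the degree by at most one. Modulo terms of lower degree, it multiplies a monomial by $-x_n$ if the exponent of $x_n$ is odd, and it does not raise the degree if that exponent is even. For $D_n=-T_n-x_n$ the two parities are exchanged. Hence for $i=0,n$, modulo polynomials of degree at most $\deg m_\mu$,
\[
U_im_\mu\equiv\begin{cases}m_{s_i\cdot\mu},&\text{if $i$ is an ascent of $\mu$,}\\0,&\text{otherwise.}\end{cases}
\]
So $U_{i_r}\cdots U_{i_1}1$ has leading part $m_\lambda$, and $N=\deg m_\lambda$ is the number of letters $0$ and $n$ in this word. The rest of $P_\lambda$ is a linear combination of proper subwords applied to $1$. A subword omitting a letter $0$ or $n$ gives degree less than $N$. Any other proper subword contributes in degree $N$ either nothing or a monomial $m_\mu$, where $\mu$ is reached from $0$ by fewer than $r=|I(\lambda)|$ reflections, so that $\mu\ne\lambda$. Thus $P_\lambda$ has degree $N$ and contains $m_\lambda$ with coefficient $1$.

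By \eqref{eq:simple} the $P_\lambda$ are linearly independent. For every $N$ there are as many of them of degree at most $N$ as there are monomials. So they form a basis, and the remaining claims follow.
\end{proof}

\begin{rem}\label{rem:p}
We compare with the notation of \cite{G}, where $z_\lambda$ is written $-x_\lambda$. A chain of ascents is a reduced word for the shortest $u_\lambda\in W$ with $u_\lambda\cdot0=\lambda$. Hence $\gamma_\lambda=u_\lambda\cdot\gamma_0$ and $I(\lambda)=\mathcal R^+\cap u_\lambda\mathcal R^-$. The polynomial $p_\lambda$ of \cite{G} is obtained from $1$ by applying the intertwiners $S_i=[a_i(Z),U_i]$ along such a word. By Lemma \ref{lem:step}, $S_i$ acts on $\mathcal P[y_\mu]$ as $-2a_i(y_\mu)R_{i,\mu}$. So $p_\lambda$ is the nonzero multiple $\prod_{\alpha\in I(\lambda)}2\alpha(y_\lambda)\,P_\lambda$ of $P_\lambda$. Substituting $\beta=-u_\lambda^{-1}\alpha$ in \eqref{eq:eval} gives
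\[
p_\lambda(z_0)=\prod_{\beta\in\mathcal R^+\cap u_\lambda^{-1}\mathcal R^-}\big(-2\beta(y_0)\,c_\beta^\sigma(y_0)\big).
\]
This is \cite[Theorem 5.6]{G}, where $2\alpha(-x)$ should read $-2\alpha(x)$.
\end{rem}

\section{The nonsymmetric Wilson polynomials}\label{sec:nonsym}
We now normalize the eigenfunctions at $z_0$. Their norms and their duality both follow from one recurrence relation.

\subsection{The recurrence relation}
\begin{Def}
Call $\mathbf t$ regular if \eqref{eq:simple} holds and $P_\lambda(z_0)\neq0$ for all $\lambda$. For regular $\mathbf t$ the normalized nonsymmetric Wilson polynomials are $E_\lambda=P_\lambda/P_\lambda(z_0)$.
\end{Def}
By the proof of \eqref{eq:eval}, the second condition says that $\kappa_i(\lambda)\ne0$ for every ascent $i$ of every $\lambda$. The following lemma shows that no parameter values have to be excluded from the orthogonality relations.

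\begin{lem}\label{lem:regular}
A real $\mathbf t$ is regular if
\begin{equation}\label{eq:region}
t,\quad a+b,\quad a+c,\quad a+d,\quad a+b+c+d\quad\text{are positive.}
\end{equation}
If $a,b,c,d,t>0$, then both $\mathbf t$ and $\mathbf t^\sigma$ satisfy \eqref{eq:region}.
\end{lem}
\begin{proof}
Write $\gamma_{\lambda,j}=e_j(\rho+l_j)$ with $l_j=|\lambda_j|+r_jt$. As $\rho>-\frac12$, the sign of $\gamma_{\lambda,j}+\frac12$ is $e_j$. The numbers $l_j$ increase strictly with $r_j$. So $\gamma_\lambda$ determines the $e_j$, then the $l_j$ and the $r_j$, and hence $\lambda$. The same observations show that $\lambda_j<\lambda_k$ implies $\gamma_{\lambda,j}<\gamma_{\lambda,k}$. For an ascent $i$, the number $\kappa_i(\lambda)$ equals
\[
\frac{(a+c+l_1)(a+d+l_1)}{2\rho+1+2l_1},\qquad
1+\frac{t}{\gamma_{\lambda,i+1}-\gamma_{\lambda,i}},\qquad
\frac{(2\rho+l_n)(a+b+l_n)}{2(\rho+l_n)}
\]
for $i=0$, $0<i<n$ and $i=n$ respectively, with $l_n\ge1$ in the last case. All three are positive. Finally, $\sigma$ fixes the first four quantities in \eqref{eq:region} and replaces the fifth by $2a+1$.
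\end{proof}

\begin{prop}\label{prop:recurrence}
For regular $\mathbf t$, $\lambda\in\Lambda$ and $0\le i\le n$,
\begin{equation}\label{eq:recurrence}
U_iE_\lambda=\chi_i^\sigma E_\lambda+\kappa_i(\lambda)\big(E_{s_i\cdot\lambda}-E_\lambda\big).
\end{equation}
\end{prop}
\begin{proof}
By Theorem \ref{thm:basis}, any joint eigenfunction $f$ equals $f(z_0)E_\mu$ for some $\mu$. Apply this to $f=R_{i,\lambda}E_\lambda$, which has $f(z_0)=\kappa_i(\lambda)$ by Lemma \ref{lem:step}. If $s_i\cdot\lambda=\lambda$, we get $f=0$. Otherwise $f\in\mathcal P[y_{s_i\cdot\lambda}]$. In both cases $f=\kappa_i(\lambda)E_{s_i\cdot\lambda}$.
\end{proof}

\subsection{Orthogonality relations and quadratic norms}
In this subsection $a,b,c,d,t>0$. With $\Delta_+$ as in \eqref{eq:weight}, put $c_+=\prod_{\alpha\in\Sigma^-}c_\alpha$ and $\Delta=c_+\Delta_+$. Define bilinear forms on $\mathcal P$ by
\[
\langle f,g\rangle=\int_{(\mathrm i\mathbb R)^n}fg\,\Delta\,dx,\qquad
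\langle f,g\rangle^+=\int_{(\mathrm i\mathbb R)^n}fg\,\Delta_+\,dx,\qquad dx=\frac{dx_1\cdots dx_n}{(2\pi\mathrm i)^n}.
\]
The weight $\Delta_+$ has a double zero along $\beta=0$ for each $\beta\in\Sigma^+$, so $\Delta$ and the $c_i\Delta$ are continuous on $(\mathrm i\mathbb R)^n$. Stirling's formula gives $|\Gamma(v+\mathrm iu)|\sim\sqrt{2\pi}\,|u|^{v-1/2}e^{-\pi|u|/2}$ as $u\to\pm\infty$, uniformly for bounded real $v$. Thus the two-variable factors of these weights grow polynomially, while the one-variable factors decay like $e^{-2\pi|x_j|}$ times a power. All integrals below therefore converge absolutely.

\begin{lem}\label{lem:symm}
The operators $T_i$, $U_i$ and $Y_j$ are symmetric for $\langle\cdot,\cdot\rangle$.
\end{lem}
\begin{proof}
It suffices to treat the $T_i$, since the other operators are linear combinations of palindromic words in the $T_i$ and $x_n$. We must show that
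\[
\int(s_if)\,g\,c_i\Delta\,dx=\int f\,(s_ig)\,c_i\Delta\,dx.
\]
For $i\ge1$, the function $c_ic_+$ is $s_i$-invariant by \eqref{eq:permute}, and so is $\Delta_+$. The substitution $x\mapsto s_ix$ gives the identity. For $i=0$, fix $x_2,\dots,x_n\in\mathrm i\mathbb R$. By $\Gamma(v+1)=v\Gamma(v)$, the factors of $c_0\Delta$ that depend on $x_1$ have product $G(x_1)G(1-x_1)$, where
\[
G(v)=\frac{\Gamma(a+v)\Gamma(b+v)\Gamma(c+v)\Gamma(d+v)}{\Gamma(2v)}\prod_{k>1}\frac{\Gamma(t+v\pm x_k)}{\Gamma(v\pm x_k)}.
\]
This product is $s_0$-invariant. It is holomorphic and decays exponentially in the strip $0\le\operatorname{Re}x_1\le1$. Substitute $x_1\mapsto1-x_1$, and move the contour from $1+\mathrm i\mathbb R$ back to $\mathrm i\mathbb R$.
\end{proof}

\begin{thm}\label{thm:norm}
Let $a,b,c,d,t>0$. The $E_\lambda$, $\lambda\in\Lambda$, are a basis of $\mathcal P$ that is orthogonal for $\langle\cdot,\cdot\rangle$, and $h_\lambda=\langle E_\lambda,E_\lambda\rangle$ is given by
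\begin{equation}\label{eq:norm}
h_\lambda=\langle1,1\rangle\prod_{\alpha\in I(\lambda)}\frac{c_\alpha^\sigma(y_\lambda)}{c_{-\alpha}^\sigma(y_\lambda)}.
\end{equation}
\end{thm}
\begin{proof}
The $E_\lambda$ are a basis by Theorem \ref{thm:basis} and Lemma \ref{lem:regular}. They are orthogonal because the $Y_j$ are symmetric and the $\gamma_\lambda$ are distinct. Let $i$ be an ascent of $\lambda$ and $\mu=s_i\cdot\lambda$. By \eqref{eq:recurrence}, the identity $\langle U_iE_\lambda,E_\mu\rangle=\langle E_\lambda,U_iE_\mu\rangle$ reads
\begin{equation}\label{eq:balance}
\kappa_i(\lambda)h_\mu=\kappa_i(\mu)h_\lambda.
\end{equation}
Thus $h_\mu=h_\lambda\,c_{a_i}^\sigma(y_\mu)/c_{-a_i}^\sigma(y_\mu)$. Now \eqref{eq:norm} follows from \eqref{eq:I} by induction.
\end{proof}

\begin{rem}\label{rem:norm}
Formula \eqref{eq:norm} is \cite[Theorem 5.11]{G}, where the functions $c^\sigma_{\pm\alpha}$ should be evaluated at $-\gamma_\lambda$ instead of $\gamma_\lambda$. For example, let $\lambda=(-1,0,\dots,0)$ and $\tau=(n-1)t$. Then $I(\lambda)=\{a_0\}$ and
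\[
E_\lambda=1-\frac{(a+b+c+d+2\tau)(x_1+a+\tau)}{(a+c+\tau)(a+d+\tau)},\qquad
h_\lambda=-\frac{(b+c+\tau)(b+d+\tau)}{(a+c+\tau)(a+d+\tau)}\,\langle1,1\rangle.
\]
\end{rem}

\subsection{Duality}
The recurrence relation has the same form as the action of $T_i^\sigma$. Indeed, $T_i^\sigma g-\chi_i^\sigma g$ is divisible by $\nu_i^\sigma$ for $g\in\mathcal P$, so both cases of Lemma \ref{lem:spectrum} give
\begin{equation}\label{eq:grid}
(T_i^\sigma g)(y_\lambda)=\chi_i^\sigma g(y_\lambda)+\kappa_i(\lambda)\big(g(y_{s_i\cdot\lambda})-g(y_\lambda)\big).
\end{equation}

\begin{thm}\label{thm:duality}
If $\mathbf t$ and $\mathbf t^\sigma$ are regular, then $E_\lambda(z_\mu)=E_\mu^\sigma(y_\lambda)$ for all $\lambda,\mu\in\Lambda$.
\end{thm}
\begin{proof}
Define a bilinear form $B$ on $\mathcal P$ by $B(E_\lambda,g)=g(y_\lambda)$. Write $L\sim M$ if $B(Lf,g)=B(f,Mg)$ for all $f,g$. This relation respects sums and reverses products. We have $Z_j\sim x_j$, and $U_i\sim T_i^\sigma$ by \eqref{eq:recurrence} and \eqref{eq:grid}. In particular,
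\[
D_1\sim A_1^\sigma,\qquad A_n=-T_n-Z_n\sim-T_n^\sigma-x_n=D_n^\sigma.
\]
Conjugating by $T_1,\dots,T_{n-1}$ gives $D_j\sim A_j^\sigma$ and $A_j\sim D_j^\sigma$ for all $j$. Hence, by \eqref{eq:Z},
\[
x_j=Z_j+A_j-D_j\ \sim\ x_j+D_j^\sigma-A_j^\sigma=Z_j^\sigma.
\]
Thus $B(x_jf,E_\mu^\sigma)=z_{\mu,j}B(f,E_\mu^\sigma)$. Since $B(1,E_\mu^\sigma)=E_\mu^\sigma(y_0)=1$, it follows that $B(f,E_\mu^\sigma)=f(z_\mu)$ for all $f$. Take $f=E_\lambda$.
\end{proof}

\section{The symmetric Wilson polynomials}\label{sec:sym}
The symmetric polynomials are weighted averages of the $E_\mu$ over $W_0$-orbits, and they inherit their properties from section \ref{sec:nonsym}. We assume \eqref{eq:region}. Let $\Lambda^+$ be the set of $\lambda\in\Lambda$ with $\lambda_1\ge\dots\ge\lambda_n\ge0$. Every $\mu\notin\Lambda^+$ has an ascent $i\ge1$. So for $\lambda\in\Lambda^+$, each $\mu\in W_0\lambda$ leads to $\lambda$ by a chain of such ascents.

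\subsection{Averaging over an orbit}
We regard
\[
\omega_\mu=c_+^\sigma(y_\mu)/c_+^\sigma(y_0),\qquad\mu\in\Lambda,
\]
as a rational function of $\mathbf t$, so common factors are cancelled before the parameters are specialized.

\begin{lem}\label{lem:omega}
The sum $\sum_{w\in W_0}wc_+$ is the positive constant $M=n!\prod_{q=0}^{n-1}(a+b+qt)$. The $\omega_\mu$ have no poles in the region \eqref{eq:region}, and for $\lambda\in\Lambda^+$ and $1\le i\le n$,
\begin{equation}\label{eq:omega}
\sum_{\mu\in W_0\lambda}\omega_\mu=1,\qquad\omega_\mu\kappa_i(\mu)=\omega_{s_i\mu}\kappa_i(s_i\mu).
\end{equation}
\end{lem}
\begin{proof}
Multiplying $\sum_wwc_+$ by $\prod_{\beta\in\Sigma^+}\beta$ gives an anti-invariant polynomial, which is divisible by every $\beta$. So the sum is a $W_0$-invariant polynomial. In each variable it is even and grows at most linearly. Hence it is constant.

The identities \eqref{eq:omega} are rational in $\mathbf t$. To prove them we may assume $\rho>0$, so that no $\beta\in\Sigma$ vanishes at any $y_\mu$. The second identity follows from the $s_i$-invariance of $c_i^\sigma c_+^\sigma$. For the first, consider $\sum_wc_+^\sigma(wy_\lambda)$. Each left coset of the stabilizer of $\lambda$ in $W_0$ has a unique shortest element, and every other element $w$ of the coset satisfies $wa_i\in\Sigma^-$ for some $i$ with $s_i\lambda=\lambda$, see \cite[\S\S1.6, 1.10, 1.12]{Hu}. The term of such a $w$ contains the factor $c_{wa_i}^\sigma(wy_\lambda)=c_i^\sigma(y_\lambda)=0$. If $w$ is shortest, then each letter of a reduced word for $w$ moves the weight to which it is applied, so $wy_\lambda=y_{w\lambda}$ by Lemma \ref{lem:spectrum}. Therefore the constant $\sum_wwc_+^\sigma$ equals $\sum_{\mu\in W_0\lambda}c_+^\sigma(y_\mu)$. Taking $\lambda=0$ shows that it also equals $c_+^\sigma(y_0)$. This proves \eqref{eq:omega}.

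For $\lambda\in\Lambda^+$ write $g_j=\gamma_{\lambda,j}=\lambda_j+\rho+(n-j)t$. Then $c_+^\sigma(y_\lambda)=F_1\cdots F_n$, where
\[
F_j=\frac{(g_j+\rho)(g_j-\rho+a+b)}{2g_j}\prod_{k>j}\frac{(t+g_j-g_k)(t+g_j+g_k)}{(g_j-g_k)(g_j+g_k)}.
\]
If $\lambda_j>0$, all factors are positive under \eqref{eq:region}. If $\lambda_j=0$, the product telescopes to $F_j=(q+1)(a+b+qt)$ with $q=n-j$. In particular $c_+^\sigma(y_0)=M$, and $M=M^\sigma$ gives the first claim. It also follows that $\omega_\lambda$ has no pole. The same then holds for all $\mu\in W_0\lambda$, by applying the second identity of \eqref{eq:omega} along a chain of ascents from $\mu$ to $\lambda$.
\end{proof}

For $\lambda\in\Lambda^+$ let $\mathcal P(\lambda)$ be the span of the $E_\mu$, $\mu\in W_0\lambda$. The next result identifies the symmetric Wilson polynomials as defined in \cite{G}.

\begin{prop}\label{prop:E+}
The $W_0$-invariant elements of $\mathcal P(\lambda)$ are the multiples of
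\[
E_\lambda^+=\sum_{\mu\in W_0\lambda}\omega_\mu E_\mu,
\]
and $E_\lambda^+(\pm z_0)=1$. The $E^+_\lambda$, $\lambda\in\Lambda^+$, form a basis of $\mathcal P^{W_0}$, and $f(Y)E_\lambda^+=f(\gamma_\lambda)E_\lambda^+$ for $f\in\mathcal P^{W_0}$.
\end{prop}
\begin{proof}
A polynomial is $W_0$-invariant exactly when it is killed by $T_i-\chi_i$ for $1\le i\le n$. By \eqref{eq:recurrence},
\[
(T_i-\chi_i)\sum_\mu\xi_\mu E_\mu=\sum_\mu\big(\xi_{s_i\mu}\kappa_i(s_i\mu)-\xi_\mu\kappa_i(\mu)\big)E_\mu.
\]
So invariance is a separate condition on the coefficients in each orbit $W_0\lambda$. Since $\kappa_i(\mu)\ne0$ at ascents, it determines these coefficients from $\xi_\lambda$. By \eqref{eq:omega}, $\xi_\mu=\omega_\mu$ is a solution with sum $1$. The last claim holds because the $\gamma_\mu$, $\mu\in W_0\lambda$, lie in one $W_0$-orbit, by Lemma \ref{lem:spectrum}.
\end{proof}

\subsection{Orthogonality relations, quadratic norms and duality}
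\begin{thm}\label{thm:sym}
Let $a,b,c,d,t>0$. For $\lambda,\mu\in\Lambda^+$,
\begin{equation}\label{eq:norm+}
\langle E_\lambda^+,E_\mu^+\rangle^+=\delta_{\lambda\mu}\,\langle1,1\rangle^+\,\frac{c_+^\sigma(y_\lambda)}{c_+^\sigma(y_0)}\prod_{\alpha\in I(\lambda)}\frac{c_\alpha^\sigma(y_\lambda)}{c_{-\alpha}^\sigma(y_\lambda)},
\end{equation}
and $E_\lambda^+(z_\mu)=E_\mu^{+,\sigma}(y_\lambda)$.
\end{thm}
\begin{proof}
For $f,g\in\mathcal P^{W_0}$, averaging the integrand over $W_0$ gives $\langle f,g\rangle=M|W_0|^{-1}\langle f,g\rangle^+$. So we may prove \eqref{eq:norm+} with $\langle\cdot,\cdot\rangle$ in place of $\langle\cdot,\cdot\rangle^+$ on both sides. Orthogonality then follows from Theorem \ref{thm:norm}. By \eqref{eq:balance} and \eqref{eq:omega}, the product $\omega_{\lambda'}h_{\lambda'}$ is unchanged under ascents $i\geq1$, so it is constant for $\lambda'\in W_0\lambda$. Therefore
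\[
\langle E_\lambda^+,E_\lambda^+\rangle=\sum_{\lambda'\in W_0\lambda}\omega_{\lambda'}^2h_{\lambda'}=\omega_\lambda h_\lambda\sum_{\lambda'\in W_0\lambda}\omega_{\lambda'}=\omega_\lambda h_\lambda,
\]
and \eqref{eq:norm} gives \eqref{eq:norm+}.

By Lemma \ref{lem:regular}, the results of the previous subsection apply to $\mathbf t^\sigma$ as well. The polynomial $E_\lambda^+$ takes the same value at all $z_{\mu'}$, $\mu'\in W_0\mu$, and the $\omega^\sigma_{\mu'}$ have sum $1$. Hence
\[
E_\lambda^+(z_\mu)=\sum_{\lambda'\in W_0\lambda}\ \sum_{\mu'\in W_0\mu}\omega_{\lambda'}\,\omega_{\mu'}^\sigma\,E_{\lambda'}(z_{\mu'}).
\]
By Theorem \ref{thm:duality}, this is unchanged when $(\mathbf t,\lambda)$ and $(\mathbf t^\sigma,\mu)$ are interchanged.
\end{proof}

\begin{rem}\label{rem:norm+}
(i) Formula \eqref{eq:norm+} is \cite[Theorem 6.12]{G}. Besides the correction in Remark \ref{rem:norm}, the quotient of the values of $c_+^\sigma$ in the expression $N_+(\gamma_\lambda)$ printed there should be inverted, as the proof given there also shows.

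(ii) On $(\mathrm i\mathbb R)^n$ the polynomial $E_\lambda^+$ is real, and $\Delta_+$ is positive almost everywhere. So $\omega_\mu h_\mu=\langle E_\lambda^+,E_\lambda^+\rangle>0$ for $\mu\in W_0\lambda$. Hence no $h_\mu$ vanishes, and the form $\langle\cdot,\cdot\rangle$ is nondegenerate.
\end{rem}

\end{document}
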